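\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{prf}[1]{\par\smallskip\noindent{\bf Proof of #1.}}{\hfill$\square$\par\medskip}
\newcommand{\re}{\mathbb R}
\newcommand{\pt}{\partial}
\newcommand{\N}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\dB}{\dot B}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bD}{\mathbb D}
\newcommand{\bE}{\mathbb E}
\newcommand{\bH}{\mathbb H}
\newcommand{\bM}{\mathbb M}
\newcommand{\bT}{\mathbb T}
\newcommand{\cG}{\mathcal G}
\newcommand{\bu}{\bar u}
\newcommand{\bp}{\bar p}
\newcommand{\Sd}{\mathcal S_{\rm div}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}

\begin{document}

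\title[Free boundary Navier--Stokes equations in critical spaces]
{Free boundary Navier--Stokes equations in critical spaces:
all finite Besov exponents, and the failure of the Fujita--Kato theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the free surface problem for the incompressible Navier--Stokes equations, without gravity or surface tension, when the fluid initially fills the half-space. Global well-posedness for small data in $\dB^{-1+n/p}_{p,1}$ was known for $n-1<p<2n$. We remove the upper bound on $p$. We then show in three dimensions that the summability index $1$ cannot be raised. For every $\sigma>1$ there are smooth, rapidly decreasing velocities, arbitrarily small in $\dB^{1/2}_{2,\sigma}$, for which the regular solution issuing from the flat surface ceases to exist in arbitrarily short time. Thus the small data theorems of Fujita--Kato, Kato and Koch--Tataru are false for this problem.
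\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{S1}

Let $n\ge2$. In the absence of gravity and surface tension, the velocity $\bu$ and the pressure $\bp$ of a viscous incompressible fluid in a moving domain $\Omega_t$ obey
\begin{equation}\label{FNS}
\left\{\begin{aligned}
&\pt_t\bu+(\bu\cdot\N)\bu-\dv\bT(\bu,\bp)=0,\quad \dv\bu=0, &&t>0,\ y\in\Omega_t,\\
&\bT(\bu,\bp)\nu_t=0, &&t>0,\ y\in\pt\Omega_t,\\
&\bu(0,y)=u_0(y), &&y\in\Omega_0=\re^n_+.
\end{aligned}\right.
\end{equation}
Here $D\bu=(\pt_j\bu_i)$, $e(\bu)$ is the symmetric part of $D\bu$, $\bT(\bu,\bp)=2e(\bu)-\bp I$, and $\nu_t$ is the unit normal. The boundary $\pt\Omega_t$ is carried by the flow.

The theory of such problems starts with Solonnikov \cite{So} for a bounded drop and Beale \cite{Be81}, \cite{Be84} for a layer of finite depth. In the half-space, \eqref{FNS} shares the scaling $u_0\mapsto\lambda u_0(\lambda\,\cdot)$ of the Cauchy problem. For the Cauchy problem, smallness in a wide range of invariant norms gives a global smooth solution. We recall the results in $\dot H^{1/2}(\re^3)$ (Fujita--Kato \cite{FK}), in $L^n$ (Kato \cite{Ka}), in $\dB^{-1+n/p}_{p,\sigma}$ with $p<\infty$ and $\sigma\le\infty$ (see Cannone \cite{Cn}), and in $BMO^{-1}$ (Koch--Tataru \cite{KT}).

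Much less is known for \eqref{FNS}. Ogawa--Shimizu \cite{OS} proved global well-posedness for small data in $\dB^{-1+n/p}_{p,1}(\re^n_+)$ when $n\le p<2n-1$, and they treated nearly flat initial surfaces in \cite{OS2}. Danchin--Hieber--Mucha--Tolksdorf \cite{DHMT} obtained the range $n-1<p<n$ for $n\ge3$. The best result we know is that of Shibata--Watanabe \cite{SW}, who reached $n-1<p<2n$ and suggested that this range may be optimal. The number $2n$ is the limit of validity of the product law $\dB^{n/p}_{p,1}\cdot\dB^{-1+n/p}_{p,1}\subset\dB^{-1+n/p}_{p,1}$. We show that the upper bound on $p$ can be dropped, while for $n=3$ the restriction $\sigma=1$ cannot.

For a $C^1$ map $\Phi:\overline{\re^n_+}\to\re^n$ with $J=J_\Phi=\det D\Phi>0$, not necessarily injective, we put $A=(D\Phi)^{-1}$ and $D_\Phi v=(Dv)A$. We write $\dv_\Phi$, $e_\Phi$, $\bT_\Phi$ for the operators formed with $D_\Phi$ in place of $D$, and
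\[
\Sigma_\Phi(v,\pi)=\bT_\Phi(v,\pi)\cof D\Phi,\qquad \cof D\Phi=JA^\top .
\]
With $X(t,x)=x+\int_0^tu(s,x)\,ds$, $u=\bu\circ X$ and $P=\bp\circ X$, the problem \eqref{FNS} becomes the Lagrangian system of \cite{OS}, which we write in divergence form:
\begin{equation}\label{LNS}
\left\{\begin{aligned}
&\pt_tu=\dv\Sigma_X(u,P),\quad \cof DX:Du=0, &&x\in\re^n_+,\\
&\Sigma_X(u,P)e_n=0, &&x\in\pt\re^n_+,\\
&u(0)=u_0 .
\end{aligned}\right.
\end{equation}
The second equation says that $\det DX=1$.

\medskip\noindent{\it Definition} (The critical spaces).
Spaces on $\re^n_+$ are defined by restriction from $\re^n$, and an element of $\dB^s_{p,\sigma}(\re^n)$ is the sum in $\mathcal S'$ of its Littlewood--Paley series. We set
\[
\bD=\dB^{-1+n/p}_{p,1}(\re^n_+),\qquad \bB=\dB^{n/p}_{p,1}(\re^n_+).
\]
For $0<T\le\infty$ let $\bE_T$ be the space of $v\in C_b([0,T);\bD)$ with $\pt_tv\in L^1(0,T;\bD)$ and $Dv\in L^1(0,T;\bB)$. For $V=(v,\pi)\in\bE_T\times L^1(0,T;\bB)$ put
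\[
[V]_T=\|\pt_tv\|_{L^1(0,T;\bD)}+\|(Dv,\pi)\|_{L^1(0,T;\bB)}+\|v\|_{L^2(0,T;\bB)} .
\]

\begin{thm}[Global well-posedness in the Lagrangian coordinates]\label{T1}
Let $n\ge2$ and $n<p<\infty$. There is $\ep_0>0$ such that for every $u_0\in\dB^{-1+n/p}_{p,1}(\re^n_+)$ with $\dv u_0=0$ and $\|u_0\|_{\bD}\le\ep_0$, the system \eqref{LNS} has a unique solution $(u,P)\in\bE_\infty\times L^1(\re_+;\bB)$. It depends continuously on $u_0$, and
\[
\|u\|_{L^\infty(\re_+;\bD)}+\|(\pt_tu,D^2u,\N P)\|_{L^1(\re_+;\bD)}
+\big\|P|_{x_n=0}\big\|_{L^1(\re_+;\dB^{(n-1)/p}_{p,1})}\le C\|u_0\|_{\bD}.
\]
Without the smallness condition there is a unique solution on some interval $(0,T)$.
\end{thm}

\begin{cor}[Global solutions of the original problem]\label{C1}
For the global solution of Theorem \ref{T1}, $X(t)$ is a $C^1$ diffeomorphism onto the region $\Omega_t$ above a $C^1$ graph, and $(\bu,\bp)=(u,P)\circ X^{-1}$ solves \eqref{FNS}.
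\end{cor}

Together with \cite{SW} this covers $n-1<p<\infty$. The spaces increase with $p$, so small data in $\dB^{-1+n/p}_{p,1}$ give a global solution for every $1\le p<\infty$. The auxiliary Lizorkin--Triebel norm of the pressure trace in \cite{OS} is neither used nor estimated here.

We turn to the third index. Let $n=3$, let $L^{3,1}$ be the Lorentz space, and put
\[
\bA=\{f\in C_0(\overline{\re^3_+}):\N f\in L^{3,1}\},\qquad \|f\|_{\bA}=\|\N f\|_{3,1}.
\]
Let $\Sd$ be the set of divergence free fields on $\re^3_+$ that are restrictions of Schwartz functions.

\medskip\noindent{\it Definition} (Regular solutions).
A solution of \eqref{LNS} is {\it regular} on $[0,T)$ if $X(t)$ is injective on $\overline{\re^3_+}$ for every $t<T$ and, for all $0<\tau<T'<T$,
\begin{gather*}
u\in C([0,T'];L^2),\qquad Du,\,P\in L^1(0,T';\bA),\\
u\in W^{1,\infty}(\tau,T';H^1)\cap W^{2,\infty}(\tau,T';L^2),\qquad P\in W^{1,\infty}(\tau,T';L^2+L^6).
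\end{gather*}
Injectivity is what turns a solution of \eqref{LNS} into one of \eqref{FNS}.

\begin{prop}[Regular solutions]\label{Preg}
Let $n=3$ and $u_0\in\Sd$. There is a regular solution on some interval $[0,T)$. If $3<p<\infty$ and $\|u_0\|_{\bD}$ is below a constant depending only on $p$, one can take $T=\infty$.
\end{prop}

\begin{thm}[Breakdown from small data]\label{T2}
Let $n=3$, $1<\sigma\le\infty$ and $\delta,T>0$. There is $u_0\in\Sd$ with
\[
\|u_0\|_{\dB^{1/2}_{2,\sigma}(\re^3_+)}\le\delta
\]
for which no regular solution exists on $[0,T)$.
\end{thm}

The Besov embeddings now give the following dichotomy.

\begin{cor}[Optimality]\label{C2}
Let $n=3$, $2\le p<\infty$ and $1\le\sigma\le\infty$. All $u_0\in\Sd$ that are sufficiently small in $\dB^{-1+3/p}_{p,\sigma}(\re^3_+)$ generate global regular solutions if and only if $\sigma=1$. Smallness in $\dot H^{1/2}$, in $L^3$ or in $BMO^{-1}$ does not imply global existence.
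\end{cor}

Self-intersection of a viscous free surface was established by Castro--C\'ordoba--Fefferman--Gancedo--G\'omez-Serrano \cite{CCFGG} and Coutand--Shkoller \cite{CS}, and with surface tension by Giga--Gu \cite{GG}. In those works the initial surface is already close to touching itself. We borrow from them the principle of comparing the flow with an overlapping configuration. In Theorem \ref{T2}, however, the initial surface is a plane and the velocity is small in a critical norm.

Our proof shows that a regular solution would have to overlap itself; it does not describe the first singularity. We do not prove breakdown for $n\ne3$, although the remark ending Section \ref{S6} gives a weaker form of optimality in every dimension. The space $\dB^{-1}_{\infty,1}$ is left open.

The idea behind Theorem \ref{T1} is that the bound $p<2n$ comes only from the roughness of $X$ in the interior. We keep the boundary values of $X$ and extend them by mollification, in the spirit of \cite{Be84}. The resulting coefficients satisfy $|a|+x_n|\N a|\le C$. By Hardy's inequality they multiply $\bD$ for all $n-1<p<\infty$.

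For Theorem \ref{T2} we use a velocity of size $\ep/|x|$ spread over about $M/\ep$ dyadic scales. Its norm is $O(\ep^{1-1/\sigma})$. It compresses the surface near the origin at a rate of order $\ep/t$, and the total strain is of order $M$. A second, much finer component of $u_0$ first leaves a small wrinkle on the surface. At the scale of the wrinkle inertia then becomes negligible, and the compression amplifies the wrinkle along a quasi-static Stokes flow until it overlaps.

Section \ref{S2} contains the linear theory, and Section \ref{S3} the proofs of Theorem \ref{T1}, Corollary \ref{C1} and Proposition \ref{Preg}. Section \ref{S4} treats the stationary problem on a strongly deformed half-space, and Section \ref{S5} constructs the quasi-static flow. Theorem \ref{T2} is proved in Section \ref{S6}. An explicit planar flow is computed in the Appendix.

We write $x=(x',x_n)$, $\langle x\rangle=(1+|x|^2)^{1/2}$, $\|\cdot\|_r$ for the $L^r$ norm and $\|\cdot\|_{3,1}$ for the norm of $L^{3,1}$. The trace on $\{x_n=0\}$ is $f|_\pt$, and $f^e$ is the even extension in $x_n$. The time interval is omitted in expressions such as $L^1\bB$.

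\section{Maximal $L^1$-regularity for the Stokes system in the half-space}\label{S2}

\subsection{Multipliers of the Besov spaces on the half-space}
Call $(r,s)$ {\it admissible} if $1<r<\infty$ and $-1+1/r<s<1/r$. Until Section \ref{S32} we assume only $n-1<p<\infty$, which means that $(p,-1+n/p)$ is admissible.

We use the following standard facts (see \cite{DM}, \cite{DHMT}). Extension by zero is bounded on $\bD$. Reflections that are continuous across the boundary are bounded on $\bB$. The trace maps $\bB$ to $\dB^{(n-1)/p}_{p,1}(\re^{n-1})$. Finally $\bB\subset C_0(\overline{\re^n_+})$, and
\begin{equation}\label{basic}
\begin{gathered}
\|fg\|_{\bB}\le C(\|f\|_\infty\|g\|_{\bB}+\|g\|_\infty\|f\|_{\bB}),\\
\|f\|_{\bB}\simeq\|\N f\|_{\bD},\qquad \|f\|_{\bB}^2\le C\|f\|_{\bD}\|\N f\|_{\bB}.
\end{gathered}
\end{equation}

\begin{lem}\label{Lmult}
Let $(r,s)$ be admissible and $N(a)=\|a\|_\infty+\|x_n\N a\|_\infty$. Then
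\[
\|af\|_{\dB^s_{r,1}(\re^n_+)}\le CN(a)\|f\|_{\dB^s_{r,1}(\re^n_+)}.
\]
\end{lem}

\begin{prf}{Lemma \ref{Lmult}}
Extend $a$ evenly and work in $\re^n$. We have $|a(x)-a(y)|\le CN(a)\min(1,|x-y|/|x_n|)$. For $0<s<1/r$, the fractional Hardy inequality gives
\[
\iint\frac{|a(x)-a(y)|^r|f(x)|^r}{|x-y|^{n+sr}}\,dy\,dx\le CN(a)^r\int\frac{|f|^r}{|x_n|^{sr}}\,dx\le CN(a)^r\|f\|^r_{\dB^s_{r,r}}.
\]
So $a$ multiplies $\dB^s_{r,r}$ for $0<s<1/r$, and by duality for $-1+1/r<s<0$. Real interpolation completes the proof.
\end{prf}

Consequently the Banach algebra $\bM=\{a\in\bB:x_n\N a\in\bB\}$ acts boundedly on both $\bB$ and $\bD$. For $\kappa\in C_c^\infty(\re^{n-1})$ let
\[
E_\kappa g(x)=\int_{\re^{n-1}}\kappa(z)\,g(x'+x_nz,0)\,dz .
\]
Fix one $\kappa$ with integral $1$ and write $\Pi=E_\kappa$. The function $\Pi g$ is smooth in $\re^n_+$, depends only on $g|_\pt$, and has the same trace as $g$.

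\begin{lem}\label{Lext}
We have
\begin{gather}
\|\Pi v\|_{\bM}\le C\|v\|_{\bB},\qquad
\|D\Pi v\|_{\bM}\le C\big\|\N'v|_\pt\big\|_{\dB^{(n-1)/p}_{p,1}}\le C\|Dv\|_{\bB},\label{ext1}\\
\|(D\Pi v)\otimes w\|_{\bD}\le C\|v\|_{\bB}\|w\|_{\bB}.\label{ext2}
\end{gather}
Moreover, for $k\ge1$, $|D^k\Pi v|$ is bounded pointwise by $C_k$ times the Hardy--Littlewood maximal function of $|D^kv|$.
\end{lem}

\begin{prf}{Lemma \ref{Lext}}
If $g|_\pt$ has frequencies of size $2^j$, then for any $\kappa$
\[
\|D^kE_\kappa g(\cdot,x_n)\|_{p}\le C2^{jk}(1+2^jx_n)^{-2}\big\|g|_\pt\big\|_p .
\]
Integrate in $x_n$, interpolate between $k=0$ and $k=2$, and sum over $j$. This shows that $E_\kappa$ maps $\dB^{(n-1)/p}_{p,1}$ to $\bB$. For $i<n$,
\begin{gather*}
\pt_iE_\kappa=E_\kappa\pt_i,\qquad \pt_nE_\kappa=\sum_{i<n}E_{z_i\kappa}\pt_i,\\
x_n\pt_iE_\kappa=-E_{\pt_i\kappa},\qquad x_n\pt_nE_\kappa=-E_{\dv(z\kappa)} .
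\end{gather*}
These identities give \eqref{ext1}. Then \eqref{ext2} follows from $(\pt_k\Pi v)w=\pt_k((\Pi v)w)-(\Pi v)\pt_kw$.

The kernels in the last two identities have mean zero. By the $W^{1,1}$ trace and Poincar\'e inequalities, $|\N E_\kappa g(x)|$ is therefore at most $C$ times the mean of $|\N g|$ on a cube of side $Cx_n$ which contains $x$ and rests on the boundary. Applying this to the tangential derivatives of $v$ of order $k-1$ proves the last assertion.
\end{prf}

\subsection{The Stokes system}
We take the following result from the literature. It is due to \cite[Theorem 2.1]{OS} for $s\le0$ and to \cite{DHMT} for $s>0$. The whole range is treated in \cite[Section 1.5]{SW}.

\begin{prop}[Maximal $L^1$-regularity]\label{PMR}
Let $(r,s)$ be admissible, $f\in L^1(\re_+;\dB^s_{r,1}(\re^n_+))$, and $v_0\in\dB^s_{r,1}(\re^n_+)$ with $\dv v_0=0$. The problem
\[
\pt_tv-\dv\bT(v,\pi)=f,\quad \dv v=0,\quad \bT(v,\pi)e_n|_\pt=0,\quad v(0)=v_0
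\]
has a unique solution with $v\in C_b([0,\infty);\dB^s_{r,1})$ and $\pt_tv,D^2v,\N\pi\in L^1\dB^s_{r,1}$. These norms are at most $C(\|v_0\|_{\dB^s_{r,1}}+\|f\|_{L^1\dB^s_{r,1}})$.
\end{prop}

The same holds on $(0,T)$ with the same constant: extend $f$ by zero for existence, and cut off near $t=T$ for uniqueness. In the critical case $\pi\in L^1\bB$, because the boundary condition fixes the additive constant. We denote by $V_L=V_L(v_0)$ the solution $(v,\pi)$ with $f=0$.

To avoid fractional time derivatives, we write boundary data as normal derivatives. The operators
\[
\delta_kv(x)=v(x+x_ne_k)-v(x),\qquad 1\le k\le n,
\]
are bounded on $\bB$, $\bD$ and $\bE_T$, and they satisfy
\begin{equation}\label{shear}
\delta_kv|_\pt=0,\qquad \pt_n\delta_kv|_\pt=\pt_kv|_\pt,\qquad \|x_n^{-1}\delta_kv\|_{\bB}\le C\|Dv\|_{\bB}.
\end{equation}
The last bound follows from $x_n^{-1}\delta_kv=\int_0^1\pt_kv(x+\tau x_ne_k)\,d\tau$.

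\begin{prop}\label{Plin}
Suppose that
\[
\|(f,R,z)\|=\|(R(0),z(0))\|_{\bD}+\|(f,\pt_tR,\pt_tz)\|_{L^1\bD}+\|(\dv R,Dz)\|_{L^1\bB}
\]
is finite on $(0,T)$. Then
\begin{equation}\label{ST}
\begin{gathered}
\pt_tv-\dv\bT(v,\pi)=f,\qquad \dv v=\dv R,\\
\bT(v,\pi)e_n|_\pt=\pt_nz|_\pt,\qquad v(0)=R(0)
\end{gathered}
\end{equation}
has a unique solution $V=\mathcal K(f,R,z)\in\bE_T\times L^1\bB$. It satisfies $[V]_T\le C\|(f,R,z)\|$ with $C$ independent of $T$.
\end{prop}

\begin{prf}{Proposition \ref{Plin}}
Extend $R$ to $x_n<0$ by
\begin{equation}\label{refl}
\widetilde R(x)=\sum_{j=1}^2c_j\big(R',-j^{-1}R_n\big)(x',-jx_n),\qquad c_1=-3,\quad c_2=4 .
\end{equation}
Since $\sum c_j=-\sum c_j/j=1$, this extension is continuous for smooth $R$, and $\dv\widetilde R$ is the continuous extension of $\dv R$ by $\sum c_j(\dv R)(x',-jx_n)$. Translation and mollification give the same formula in general. Hence $w^1=\N\Delta^{-1}\dv\widetilde R$ belongs to $\bE_T$, and $\dv w^1=\dv R$.

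Put $y_i=z_i-\delta_nw^1_i-\delta_iw^1_n$ for $i<n$, and $y_n=0$. As $\dv y^e=(\dv y)^e$, the field $w^2=y-\N\Delta^{-1}\dv y^e$ lies in $\bE_T$ and is divergence free. The functions $\pt_i\pt_n\Delta^{-1}\dv y^e$, $i<n$, are continuous and odd in $x_n$, so they vanish on the boundary. By \eqref{shear}, $w=w^1+w^2$ and $\pi^1=2\pt_nw_n-\pt_nz_n$ satisfy $\bT(w,\pi^1)e_n|_\pt=\pt_nz|_\pt$. Now apply Proposition \ref{PMR} to $(v-w,\pi-\pi^1)$.
\end{prf}

\section{Multi-linear estimates and the proof of Theorem \ref{T1}}\label{S3}

\subsection{Regularized Lagrangian coordinates}
Let $\Phi=x+\int_0^t\Pi v\,ds$ and $(v,\pi)=(\bu,\bp)\circ\Phi$. Then \eqref{FNS} reads
\begin{equation}\label{ALE}
\left\{\begin{aligned}
&\pt_tv-(D_\Phi v)\Pi v+\dv_\Phi\big(v\otimes v-\bT_\Phi(v,\pi)\big)=0,\\
&\dv(JAv)=0,\qquad \Sigma_\Phi(v,\pi)e_n|_\pt=0,\qquad v(0)=u_0 .
\end{aligned}\right.
\end{equation}
Define matrices $a_k$, rational in $D\Phi$ and vanishing at $D\Phi=I$, by
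\[
\sum_ka_k(D\Phi)\pt_kv=2e(v)e_n-2(D\Phi)^\top e_\Phi(v)A^\top e_n .
\]
After multiplication by $J^{-1}(D\Phi)^\top$, the boundary condition becomes $\bT(v,\pi)e_n=\sum a_k\pt_kv$. Let $\mathcal N(V)=(f,R,z)$, where
\begin{gather*}
f=(D_\Phi v)\Pi v-\dv_\Phi(v\otimes v)+\dv_\Phi\bT_\Phi(v,\pi)-\dv\bT(v,\pi),\\
R=(I-JA)v,\qquad z=\sum_ka_k(D\Phi)\delta_kv .
\end{gather*}
We have $R(0)=z(0)=0$, and $\pt_nz|_\pt=\lim_{x_n\to0}z/x_n=\sum a_k\pt_kv|_\pt$. Thus \eqref{ALE} is equivalent to
\begin{equation}\label{fix}
V=V_L(u_0)+\mathcal K\mathcal N(V).
\end{equation}

\begin{prop}[Multi-linear estimates]\label{Pnl}
For small $[V]_T$, $\mathcal N(V)$ is the sum of a series $\sum_{j\ge2}\mathcal N_j(V,\dots,V)$ of multi-linear maps with
\[
\|\mathcal N_j(V_1,\dots,V_j)\|\le C^j[V_1]_T\cdots[V_j]_T ,
\]
where $C$ is independent of $T$.
\end{prop}

\begin{prf}{Proposition \ref{Pnl}}
By \eqref{ext1}, $\|D\Phi-I\|_{L^\infty\bM}\le C[V]_T$. All coefficients are power series in $D\Phi-I$, convergent in the algebra $\re+\bM$, which acts on $\bB$ and $\bD$. It is therefore enough to estimate each type of term. Let $a$ denote any coefficient vanishing at $D\Phi=I$.

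The first two terms of $f$ are bounded in $\bD$ by $C\|v\|_{\bB}^2$. The rest of $f$ is
\[
(\dv_\Phi-\dv)\bT_\Phi+\dv(\bT_\Phi-\bT),
\]
which is bounded in $\bD$ by $C\|D\Phi-I\|_{\bM}\|(Dv,\pi)\|_{\bB}$.

Piola's identity gives $\dv R=\tr((I-JA)Dv)$, and
\[
D(a\,\delta_kv)=a\,D\delta_kv+(x_nDa)(x_n^{-1}\delta_kv).
\]
Both are bounded in $\bB$ by $C\|D\Phi-I\|_{\bM}\|Dv\|_{\bB}$.

Finally, for $w=v$ or $w=\delta_kv$, we have $\pt_t(aw)=a\,\pt_tw+a'(D\Phi)(D\Pi v)\,w$. By \eqref{ext2} this is bounded in $\bD$ by $C\|D\Phi-I\|_{\bM}\|\pt_tv\|_{\bD}+C\|v\|_{\bB}^2$. Integration in time completes the proof.
\end{prf}

\begin{prop}\label{Pfix}
There is $r_0>0$, independent of $T$, with the following property. If $u_0\in\bD$ is divergence free and $[V_L(u_0)]_T\le r_0/8$, then \eqref{ALE} has exactly one solution with $[V]_T\le r_0$. It is analytic in $u_0$, and for two such data
\begin{equation}\label{lip}
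[V]_T\le2[V_L]_T,\quad [V-V_L]_T\le C[V_L]_T^2,\quad [V-V']_T\le2[V_L-V_L']_T .
\end{equation}
\end{prop}

\begin{prf}{Proposition \ref{Pfix}}
Choose $r_0$ so that $\mathcal K\mathcal N$ has Lipschitz constant $1/4$ on $\{[V]_T\le r_0\}$. Apply the contraction principle to $V-V_L$ in the space of pairs with zero initial velocity, where $[\,\cdot\,]_T$ is a complete norm.
\end{prf}

The hypothesis holds with $T=\infty$ if $\|u_0\|_{\bD}$ is small. It holds for any $u_0$ if $T$ is small.

\medskip\noindent{\bf Remark.}
The same argument solves \eqref{ALE} for an initial surface $x_n=\eta_0(x')$ with $\N'\eta_0$ small in $\dB^{(n-1)/p}_{p,1}$. Start $\Phi$ from $x+(\Pi\eta_0)e_n$, and let $v(0)=v_0$ be small in $\bD$ with $\dv(J_0A_0v_0)=0$. Use $V_L(J_0A_0v_0)$ in \eqref{fix} and the norm $[V]_\infty+\|v(0)\|_{\bD}$. The estimates above give a Lipschitz constant of the order of this norm plus that of $\N'\eta_0$.

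\begin{lem}\label{Lint}
Let $n=3$ and $0<\eta\le1$. Proposition \ref{Pfix} remains true, with constants independent of $\eta$, if the norm of $\bD$ is replaced by
\[
\|\cdot\|_{\bD}+\eta\|\cdot\|_{\dB^{1/5}_{5/2,1}}+\eta\|\cdot\|_{\dB^0_{2,1}}
\]
and that of $\bB$ by the corresponding sum with one more derivative.
\end{lem}

\begin{prf}{Lemma \ref{Lint}}
The three pairs of exponents are admissible, and each linear estimate above holds for each pair, with the corresponding trace space. So do \eqref{basic} and Lemma \ref{Lmult}. In the product estimates one factor is always measured by supremum norms, which the critical norm controls. Thus all the estimates can be added with weights.

It remains to see that the three solutions given by Proposition \ref{PMR} coincide. A tangential Littlewood--Paley projection commutes with the system. It maps $\dB^s_{r,1}$ to $\dB^{s_1}_{r_1,1}$ whenever $r_1\ge r$ and $s_1-1/r_1\le s-1/r$, by Bernstein's inequality. Hence the projections of the three solutions lie in one admissible class, where uniqueness holds.
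\end{prf}

\subsection{Return to the Lagrangian coordinates}\label{S32}

\begin{lem}\label{Ldeg}
Let $X,\Phi:\overline{\re^n_+}\to\re^n$ be $C^1$ maps with positive Jacobians, such that $X-x$ and $\Phi-x$ are bounded and $X|_\pt=\Phi|_\pt$. If $X$ is injective, then so is $\Phi$, and the two maps have the same image.
\end{lem}

\begin{prf}{Lemma \ref{Ldeg}}
The linear homotopy is proper and fixes the boundary values. So $X$ and $\Phi$ have the same degree at each point outside the embedded surface $\Gamma=X(\pt\re^n_+)$. Thus $\Phi$ covers each point of $X(\re^n_+)$ once, and no point outside its closure. Since $\Phi$ is open in the interior, it maps no interior point to $\Gamma$.
\end{prf}

\begin{lem}\label{Lequiv}
Let $n<p<\infty$. Solutions $V$ of \eqref{ALE} with small $[V]_T$ correspond one-to-one to solutions $(u,P)$ of \eqref{LNS} with small $[(u,P)]_T$. The two quantities are comparable, uniformly in $T$, and $X|_\pt=\Phi|_\pt$.
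\end{lem}

\begin{prf}{Lemma \ref{Lequiv}}
Since $0<n/p<1$, $\bB$ is a real interpolation space between $L^p$ and $\dot W^{1,p}$. Hence composition with a bi-Lipschitz bijection of $\re^n_+$ is bounded on $\bB$.

Given $V$, put $b=A(v-\Pi v)$. Then $|v-\Pi v|\le Cx_n\|Dv\|_{\bB}$ and $|\N A|\le C/x_n$. So $b|_\pt=0$ and $\|\N b\|_\infty\le C\|Dv\|_{\bB}$, and the flow $Y$ of $b$ is uniformly bi-Lipschitz and fixes the boundary. Set $X=\Phi\circ Y$ and $(u,P)=(v,\pi)\circ Y$. Then $\pt_tX=u$ and
\begin{equation}\label{DX}
\pt_tDX=Du=\big((D_\Phi v)\circ Y\big)DX .
\end{equation}
This linear equation in the algebra $\re+\bB$ gives $\det DX=1$ and $\|Du\|_{L^1\bB}\le C[V]_T$.

In either system of coordinates, the momentum equation is the identity
\[
\iint\big(\bu\cdot\pt_t\varphi+(\bu\otimes\bu-\bT(\bu,\bp)):D\varphi\big)\,dy\,dt=0
\]
for $\varphi$ compactly supported in the open space-time region of the fluid. Since $\bu\in L^2L^\infty$ and $\bT\in L^1L^\infty$, mollification allows all such $\varphi$ with $D\varphi\in L^\infty$ and $\pt_t\varphi\in L^2L^\infty$. This class is invariant under $X$ and $\Phi$. So the first equation of \eqref{LNS} holds, and it gives $\|\pt_tu\|_{L^1\bD}\le C\|\Sigma_X(u,P)\|_{L^1\bB}\le C[V]_T$.

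For $\varphi\in C_c^\infty(\re^n_+)$ we have $\int u\cdot\varphi=\int v\cdot J(\varphi\circ Y^{-1})$. As $t\to0$, the function $J(\varphi\circ Y^{-1})$ tends to $\varphi$ uniformly, with bounded gradient and support in a fixed compact set. It therefore converges in $\dB^{1-n/p}_{p',\infty}$, the dual of $\bD$. Hence $u(0)=u_0$.

Conversely, given $(u,P)$, define $\Phi=x+\int_0^t\Pi u\,ds$. Both $D\Phi$ and $DX$ are close to $I$. By Lemma \ref{Ldeg}, $Y=\Phi^{-1}\circ X$ is a bi-Lipschitz bijection fixing the boundary. Put $(v,\pi)=(u,P)\circ Y^{-1}$. Then $\Pi v=\Pi u$, $\pt_tY=b\circ Y$, and $Dv=((D_Xu)\circ Y^{-1})D\Phi\in L^1\bB$. The equation and the initial value transfer as before. The bound for $\pt_tv$ follows from \eqref{ALE}, because the estimate of $f$ in Proposition \ref{Pnl} does not involve $\pt_tv$.
\end{prf}

\begin{prf}{Theorem \ref{T1} and Corollary \ref{C1}}
Existence and the estimate follow from Proposition \ref{Pfix} and Lemma \ref{Lequiv}. If $(u',P')$ is another solution, then $[(u',P')]_t$ is continuous in $t$ and tends to $0$ as $t\to0$. While it stays below a fixed threshold, the two solutions agree by the same two results. We may assume that our solution stays below half that threshold, so they agree throughout.

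Let $u_0^k\to u_0$ in $\bD$. By \eqref{lip}, the flows $Y^k(t)$ converge uniformly, with uniform bi-Lipschitz constants. Hence $g\circ Y^k\to g\circ Y$ in $\bB$, first for $g\in C_c^\infty(\overline{\re^n_+})$ by interpolation, and then for all $g\in\bB$ by density. Dominated convergence, \eqref{DX} and \eqref{LNS} give $[(u^k-u,P^k-P)]_\infty\to0$.

The corollary follows from $\|DX-I\|_\infty\le C\ep_0$ and the Eulerian identity in the proof of Lemma \ref{Lequiv}.
\end{prf}

\begin{prf}{Proposition \ref{Preg}}
Apply Lemma \ref{Lint}, with $T$ small for the first assertion and with $\eta$ small for the second. Since $\dB^{6/5}_{5/2,1}\subset\bA$, and $\bA$ is an algebra invariant under bi-Lipschitz maps, \eqref{DX} gives $Du,P\in L^1\bA$. Also $u\in C([0,T);L^2)$, and $X(t)$ is injective because $DX$ is close to $I$.

For regularity in time we use the parameter trick of Angenent \cite{An}. For $\mu$ near $1$ and $T'<T$, the pair $V_\mu(t)=\mu V(\mu t)$ solves \eqref{ALE} on $(0,T')$ with datum $\mu u_0$ and with the three inertial terms divided by $\mu$. Put $(1-\mu^{-1})\pt_tv$ into $f$. Then \eqref{fix} remains a contraction and is analytic in $\mu$, so $V_\mu$ is analytic in $\mu$. Thus $(t\pt_t)^kV$ lies in the same space as $V$ for every $k$.

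For $t>0$, it follows that $v$, $\pi$ and $b$ are smooth in time with values in $H^2\cap W^{1,\infty}$, $\dot H^1\cap L^6$ and $W^{1,\infty}$, respectively. The remaining conditions now follow from $\pt_t(g\circ Y)=(\pt_tg+b\cdot\N g)\circ Y$.
\end{prf}

\section{The stationary Stokes system on an immersed half-space}\label{S4}

From now on $n=3$. The norm of $\bA$ is dilation invariant, $C_c^\infty(\overline{\re^3_+})$ is dense in $\bA$, and
\begin{equation}\label{emb}
H^2\subset\dB^{6/5}_{5/2,1}\subset\bA\subset\dB^{3/4}_{4,1},\qquad \|f\|_{3,1}\le C\|f\|_2^{1/2}\|f\|_6^{1/2}.
\end{equation}
Let $\bH=\{w\in L^6:Dw\in H^3\}$ with norm $\|Dw\|_{H^3}$. By Lemma \ref{Lext}, $\Pi$ is bounded on $\bH$, and $\|D\Pi w\|_{\bA}\le C\|Dw\|_{\bA}$.

We consider the problem
\begin{equation}\label{SS}
\int_{\re^3_+}\big(\Sigma_\Phi(w,q)-F\big):D\varphi\,dx=0\quad\big(\varphi\in C_c^\infty(\overline{\re^3_+})\big),\qquad \dv_\Phi w=g .
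\end{equation}
We call it {\it well posed in} a space $\mathcal Y$ if for all $F,g\in\mathcal Y$ there is exactly one solution $(Dw,q)\in\mathcal Y$, and the solution operator is bounded. We also need Korn's inequality
\begin{equation}\label{Korn}
\|Dw\|_2\le K\|e_\Phi(w)\|_2\qquad(Dw\in L^2).
\end{equation}
A force $f$ is put in the form \eqref{SS} through $\mathcal Jf=-D\Delta^{-1}f^e$. This satisfies $\int\mathcal Jf:D\varphi=\int f\cdot\varphi$. By the usual estimates for the Neumann problem,
\begin{equation}\label{J}
\|\mathcal Jf\|_6\le C\|f\|_2,\quad\|\mathcal Jf\|_{\bA}\le C\|f\|_{3,1},\quad
\|\mathcal Jf\|_{H^3}\le C\|f\|_{L^{6/5}\cap H^2}.
\end{equation}

Two elementary principles will be used repeatedly.

\smallskip\noindent{\it Perturbation.}
Let $D\Phi$ and its inverse lie in an algebra of multipliers of $\mathcal Y$; below this is $W^{3,\infty}+H^3$ or $\re+\bA$. Well-posedness and \eqref{Korn} persist under a small change of $D\Phi$ in that algebra. Indeed, one moves the change of coefficients into $(F,g)$ and sums a Neumann series. The same identity shows that two uniformly bounded solution operators differ by at most a constant times the distance between the two matrices $D\Phi$.

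\smallskip\noindent{\it Relabeling.}
Let $O$ be a smooth diffeomorphism of $\overline{\re^3_+}$ with $DO$ and its inverse bounded in $\re+\bA$. Then
\[
\Sigma_{\Phi\circ O}(w\circ O,q\circ O)=(\Sigma_\Phi(w,q)\circ O)\cof DO.
\]
So \eqref{Korn} and well-posedness in $L^6$ and $\bA$ pass from $\Phi$ to $\Phi\circ O$.

\begin{lem}\label{Lell}
Suppose that $J\ge1/K_0$ and $|D^k(\Phi-x)|\le K_0/(1+x_3)$ for $1\le k\le5$. Then \eqref{Korn} holds, and \eqref{SS} is well posed in $L^2$, $L^2\cap L^6$, $H^1\cap\bA$ and $H^3$. The constants depend only on $K_0$.
\end{lem}

\begin{prf}{Lemma \ref{Lell}}
For large $h$, Korn's inequality on the half-space $\{x_3>h\}$ follows from the flat one by perturbation. Cover $\{0<x_3<h+1\}$ by columns of overlapping cubes $Q$, of a fixed small size on which $\Phi$ is bi-Lipschitz. Korn's inequality on $\Phi(Q)$ gives a constant matrix $c_Q$ with
\[
\|D_\Phi w-c_Q\|_{L^2(Q)}\le C\|e_\Phi(w)\|_{L^2(Q)}.
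\]
Each column has a bounded number of cubes, and its top cube lies in $\{x_3>h\}$. Comparing the $c_Q$ along each column and summing gives \eqref{Korn}.

For $g\in L^2$ there is $\tilde w$ with $\tilde w|_\pt=0$, $\dv\tilde w=Jg$ and $\|D\tilde w\|_2\le C\|g\|_2$ (see \cite{Ga}). Then $w=J^{-1}(D\Phi)\tilde w$ satisfies $\dv_\Phi w=g$. Hardy's inequality gives $\|Dw\|_2\le C\|g\|_2$. Together with \eqref{Korn}, the Lax--Milgram and closed range theorems now give well-posedness in $L^2$.

On the images of small cubes we apply the classical interior and boundary estimates for the Stokes system with the traction condition (\cite{ADN}, \cite{GM}). For $0\le k\le3$ and $2\le r<\infty$ they state that
\begin{equation}\label{loc}
\|(Dw,q)\|_{W^{k,r}(Q)}\le C\|(F,g)\|_{W^{k,r}(2Q)}+C\|(Dw,q)\|_{L^2(2Q)},
\end{equation}
where the cubes are intersected with $\re^3_+$. Summing $r$-th powers gives well-posedness in $H^k\cap W^{k,r}$. Finally $H^1\cap\bA=(H^1,H^1\cap W^{1,6})_{1/2,1}$.
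\end{prf}

For $\Phi=x$, \eqref{loc} and scaling give a {\it Liouville property}: a solution with $F=0$, $g=0$ and $(Dw,q)\in L^2+L^6+C_0$ has $(Dw,q)=0$. Indeed, the supremum of $(Dw,q)$ on a half-ball is controlled by its quadratic mean on the doubled half-ball, and this mean tends to zero as the radius grows.

\begin{lem}\label{Lell2}
Suppose that $D\Phi-I\in H^3$, $\inf J>0$, and \eqref{SS} is well posed in $L^2$, $L^2\cap L^6$ and $H^1\cap\bA$. Then it is well posed in $L^6$ and in $\bA$, and the two solution operators agree on $L^6\cap\bA$.
\end{lem}

\begin{prf}{Lemma \ref{Lell2}}
First let $\Phi=x$. Apply Lemma \ref{Lell} to $(F,g)(\lambda\,\cdot)$ with $F,g\in C_c^\infty(\overline{\re^3_+})$, and let $\lambda\to\infty$. The norms of $L^2$ and $H^1$ drop out, leaving the estimates in $L^6$ and $\bA$. Density gives existence.

For general $\Phi$, subtract the flat solution. The new data are products of an $H^3$ function with an element of $L^6$ or of $\bA$. They lie in $L^2\cap L^6$ or in $H^1\cap\bA$, respectively, so the hypothesis applies.

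A homogeneous solution with $(Dw,q)\in L^6+C_0$ solves the flat problem with data in $L^2$. By the Liouville property $(Dw,q)\in L^2$, and so it vanishes. This proves uniqueness and agreement.
\end{prf}

\section{A quasi-static flow with self-intersection}\label{S5}

We construct a Stokes flow, driven by the compression $S=\frac13\operatorname{diag}(-1,-1,2)$ at infinity, which deforms an almost flat surface into an overlapping one.

\begin{prop}\label{Pqs}
For every $\delta>0$ there are $M>0$, $\psi\in C^1([0,M];\bH)$, $w^*\in C([0,M];\bH)$ and $q^*\in C([0,M];H^3)$ such that
\[
\Psi=e^{-\theta/3}x+\psi,\qquad v^*=e^{-\theta/3}Sx+w^*,\qquad Q^*=\tfrac43+q^*\qquad(0\le\theta\le M)
\]
have the following properties.
\begin{enumerate}
\item $\inf\det D\Psi>0$, $\dv\Sigma_\Psi(v^*,Q^*)=0$ and $\dv_\Psi v^*=0$. On the boundary, $\Sigma_\Psi(v^*,Q^*)e_3=0$ and $\pt_\theta\psi=w^*$.
\item $\|\psi(0)\|_{\bH}\le\delta$, and $\Psi(M)$ takes the same value at two distinct points of $\re^3_+$.
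\item Inequality \eqref{Korn} and the conclusion of Lemma \ref{Lell2} hold for $\Psi(\theta)$, uniformly in $\theta$.
\end{enumerate}
\end{prop}

It is convenient to dilate space by $e^{\theta/3}$. The velocity then has divergence $1$ and behaves like $y_3e_3$ at infinity. We start from an explicit planar family, constructed in the Appendix. Write $\zeta=x_1+ix_3$.

\begin{lem}[Planar solutions]\label{Lplane}
There are $m_*>0$ and $\Phi_m,v_m,Q_m$, smooth in $(m,x)\in[0,m_*]\times\overline{\re^3_+}$, with $\Phi_m-x$, $v_m$, $Q_m$ independent of $x_2$, such that:
\begin{enumerate}
\item $(\Phi_0,v_0,Q_0)=(x,x_3e_3,2)$, $\det D\Phi_m\ge c>0$, and for $k\ge1$ and all $\alpha$,
\[
|\pt_m^k\pt_x^\alpha(\Phi_m,v_m)|+\langle\zeta\rangle|\pt_m^k\pt_x^\alpha Q_m|\le C_{k,\alpha}\langle\zeta\rangle^{-1-|\alpha|};
\]
\item $\Sigma_m=\Sigma_{\Phi_m}(v_m,Q_m)$ satisfies $\dv\Sigma_m=0$ and $\Sigma_me_3|_\pt=0$; moreover $\dv_{\Phi_m}v_m=1$ and $v_m|_\pt=m\pt_m\Phi_m|_\pt$;
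\item $\Phi_{m_*}$ takes the same value at two distinct points of $\re^3_+$.
\end{enumerate}
\end{lem}

\begin{prf}{Proposition \ref{Pqs}}
{\it Step 1: localization.} Take $\chi\in C_c^\infty(B_1(0))$ with $0\le\chi\le1$ and $\chi=1$ near $0$. For large $L$ and $\theta\le0$, let $(\Phi^0,v^0,Q^0)$ be the planar family evaluated at
\[
m=m_*e^\theta\chi(x/L).
\]
Constants in this proof are independent of $L$ and $\theta$. We have $\pt_\theta\Phi^0=v^0$ on the boundary, and Lemma \ref{Lell} applies to $\Phi^0$.

The difference $(D\Phi^0,Dv^0,Q^0)-(I,e_3\otimes e_3,2)$ is supported in $|x|\le L$ and is $O(e^\theta\langle\zeta\rangle^{-2})$ with all its derivatives. In particular it is $O(e^\theta)$ in $W^{3,\infty}$, and
\begin{equation}\label{small0}
\|\Phi^0-x\|_{\bH}\le Ce^\theta L^{1/2}.
\end{equation}

Derivatives falling on $\chi$ contribute $O(e^\theta L^{-1}\langle\zeta\rangle^{-1})$ to $\Sigma_{\Phi^0}(v^0,Q^0)-\Sigma_m$ and to $\dv_{\Phi^0}v^0-1$. These terms are $O(e^\theta L^{-1/2}\log L)$ in $H^3$. The field $\Sigma_{m(\theta,x)}(x)$ has zero traction, and its divergence is
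\[
(\pt_m\Sigma_m)\N m=O(e^\theta L^{-1}\langle\zeta\rangle^{-2}).
\]
This is supported in $|x|\le L$, so it is $O(e^\theta L^{-1/6})$ in $L^{6/5}\cap H^2$. By \eqref{J}, $(v^0,Q^0)$ solves \eqref{SS} for $\Phi^0$ with data $(F^0,1+g^0)$, where
\begin{equation}\label{res}
\|(F^0,g^0)\|_{H^3}\le Ce^\theta L^{-1/6}.
\end{equation}

{\it Step 2: the equation for the correction.} For small $\Xi\in\bH$ put $\Phi=\Phi^0+\Xi$. By perturbation there is a unique $(w,q)\in\bH\times H^3$ such that $(v^0+w,Q^0+q)$ solves \eqref{SS} for $\Phi$ with data $(0,1)$. It is continuous in $\theta$ and Lipschitz in $\Xi$.

The data for $(w,q)$ consist of $-(F^0,g^0)$ and the change of coefficients applied to $(Dv^0,Q^0)$. The solution operator differs from the flat one by $O(e^\theta+\|\Xi\|_{\bH})$. Taylor's formula and \eqref{res} therefore give
\begin{equation}\label{lin}
\|w(\theta,\Xi)-\mathcal L\Xi\|_{\bH}\le C\big(e^\theta L^{-1/6}+e^\theta\|\Xi\|_{\bH}+\|\Xi\|_{\bH}^2\big),
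\end{equation}
where $\mathcal L$ is the linearization at $(x,x_3e_3,2)$, a bounded operator on $\bH$.

We compute $\mathcal L$. For any $\Phi$, the pair $((\Phi\cdot e_3)e_3,2)$ has divergence $1$ and the constant stress $\operatorname{diag}(-2,-2,0)$. Also $(\cof D\Phi)e_3=\pt_1\Phi\times\pt_2\Phi$. Hence $\mathcal L\Xi=\Xi_3e_3+\tilde w$, where $\tilde w$ is a flat incompressible Stokes flow with
\[
\bT(\tilde w,\tilde q)e_3|_\pt=-2(\N'\Xi_3,0).
\]
With $h=|\N'|^{-1}e^{-x_3|\N'|}(\Xi_3|_\pt)$, one checks directly that
\[
\tilde w=\N(h+x_3\pt_3h)-2(\pt_3h)e_3,\qquad \tilde q=2\pt_3^2h .
\]
In particular $\tilde w_3=x_3\pt_3^2h$ vanishes on the boundary. So $\mathcal P\Xi=\Pi\mathcal L\Xi$ depends only on $\Xi_3|_\pt$, and $(\mathcal P\Xi)_3|_\pt=\Xi_3|_\pt$. It follows that $\mathcal P^2=\mathcal P$. Therefore $e^{\theta\mathcal P}=I+(e^\theta-1)\mathcal P$ is bounded for $\theta\le0$.

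{\it Step 3: solving backward.} Solve $\pt_\theta\Xi=\Pi w(\theta,\Xi)$ with $\Xi(0)=0$. As long as $\|\Xi\|_{\bH}\le L^{-1/12}$, Duhamel's formula and \eqref{lin} give
\[
\|\Xi(\theta)\|_{\bH}\le CL^{-1/6}+C\int_\theta^0\big(e^{s}+L^{-1/12}\big)\|\Xi(s)\|_{\bH}\,ds .
\]
Put $M=\log L$. For large $L$, Gronwall's lemma shows that $\Xi$ exists on $[-M,0]$ with $\|\Xi\|_{\bH}\le CL^{-1/6}$. By \eqref{small0}, $\|\Phi(-M)-x\|_{\bH}\le CL^{-1/6}\le\delta$. The map $\Phi(0)=\Phi^0(0)$ equals $\Phi_{m_*}$ near the two points of Lemma \ref{Lplane}(3).

Finally let
\[
\Psi=e^{-\theta/3}\Phi,\qquad v^*=e^{-\theta/3}\big(v^0+w-\tfrac13\Phi\big),\qquad Q^*=Q^0+q-\tfrac23,
\]
where $\Phi,v^0,w,Q^0,q$ are evaluated at $\theta-M$. This leaves the stress $\bT$ unchanged and makes the divergence zero. On the boundary $\pt_\theta\Psi=v^*$ and $Sx=-x/3$. This proves (1) and (2). Property (3) follows from Lemma \ref{Lell}, perturbation and Lemma \ref{Lell2}.
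\end{prf}

\section{The proof of Theorem \ref{T2}}\label{S6}

Fix a small $\delta>0$ and the objects of Proposition \ref{Pqs}. The initial velocity will be $u_0=a+U$. The part $a$ creates the surface of $\Psi(0)$, and $U$ supplies the compression.

\subsection{The initial data}
We first find a velocity that produces a prescribed boundary displacement $\xi=(\xi',\xi_3)$ in the linear problem. Let $\alpha,\beta\in C_c^\infty([0,\infty))$ equal $\sin$ and $\cos$, respectively, near $0$. With $\alpha,\beta$ and their derivatives evaluated at $x_3|\N'|$, set
\begin{equation}\label{lift}
\begin{gathered}
(W_1,W_2)=\alpha'\xi'+\beta'|\N'|^{-1}\N'\xi_3,\qquad W_3=-\alpha|\N'|^{-1}\dv'\xi'+\beta\xi_3,\\
Q=-2e^{-x_3|\N'|}\dv'\xi',\qquad \mathcal R\xi=-\Delta W+\N Q .
\end{gathered}
\end{equation}
Then $\dv W=\dv\mathcal R\xi=0$, $W|_\pt=\xi$ and $\bT(W,Q)e_3|_\pt=0$. The dyadic argument of Lemma \ref{Lext} gives
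\[
\|(DW,Q)\|_{\dB^{s+1}_{r,1}}+\|\mathcal R\xi\|_{\dB^s_{r,1}}\le C\|\N'\xi\|_{\dB^{s+1-1/r}_{r,1}}
\]
for $(r,s)=(5/2,1/5)$, $(2,0)$ and $(2,1/2)$. If $\widehat\xi\in C_c^\infty(\re^2\setminus\{0\})$, then $W$ and $Q$ are rapidly decreasing and $\mathcal R\xi\in\Sd$.

Let $(v_L,\pi_L)=V_L(\mathcal R\xi)$. The limit of $v_L(t)$ as $t\to\infty$ exists in $\bD$, and it is zero because $v_L\in L^2\bB$. Integrating the equations in time and using the Liouville property, we obtain
\begin{equation}\label{disp}
\int_0^\infty Dv_L\,dt=DW .
\end{equation}

\begin{lem}\label{Lseed}
For every $\delta_1>0$ there is $a\in\Sd$ with $\|a\|_{\dB^{1/2}_{2,1}}\le C\delta$ such that the global solution of \eqref{ALE} with datum $a$ satisfies
\[
\lim_{t\to\infty}\|D\Phi(t)-I-D\Pi\psi(0)\|_{\bA}\le\delta_1 .
\]
Here $C$ is an absolute constant.
\end{lem}

\begin{prf}{Lemma \ref{Lseed}}
Let $\mathcal Z$ be the space of $\xi$, modulo constants, with $\N'\xi\in\dB^{4/5}_{5/2,1}\cap\dB^{1/2}_{2,1}(\re^2)$. For small $\xi\in\mathcal Z$, solve \eqref{ALE} with datum $\mathcal R\xi$ by Lemma \ref{Lint} with $p=5/2$. Put $\mathcal F(\xi)=\int_0^\infty v|_\pt\,dt\in\mathcal Z$. The map $\mathcal F$ is analytic and commutes with translations, and $\mathcal F'(0)=I$ by \eqref{disp}. So it has a Lipschitz local inverse which also commutes with translations.

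The trace $\xi_*=\psi(0)|_\pt$ satisfies $\|\N'\xi_*\|_{H^{5/2}}\le C\delta$. Hence $\xi_*$ and $\N'\xi_*$ have norm at most $C\delta$ in $\mathcal Z$. For $\xi=\mathcal F^{-1}(\xi_*)$ we get
\[
\|\xi\|_{\mathcal Z}\le C\delta,\qquad \|\xi(\cdot+h)-\xi\|_{\mathcal Z}\le C\delta|h| .
\]
Thus $\N'\xi$ has norm at most $C\delta$ in $\dB^{1/2}_{2,1}\cap\dB^{3/2}_{2,\infty}\subset\dB^1_{2,1}$. Choose $\tilde\xi$ with Fourier transform in $C_c^\infty(\re^2\setminus\{0\})$ and with $\N'\tilde\xi$ close to $\N'\xi$ in $\dB^1_{2,1}$, and let $a=\mathcal R\tilde\xi$. The conclusion follows from \eqref{lip} and \eqref{ext1} with $p=5/2$, together with \eqref{emb}.
\end{prf}

The number $\delta_1$ is fixed at the end of the proof, and $\ep$ is chosen after it. From here on $K$ and $c$ denote positive constants that may depend on $\delta$, but not on $\delta_1$, $a$ or $\ep$. The symbol $o(1)$ refers to $\ep\to0$ with $\delta$, $\delta_1$, $a$ fixed, and it is uniform in $\theta$ and $t$.

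Let $\omega$ be a radial function with $\widehat\omega\in C_c^\infty(\re^2\setminus\{0\})$ and $\Delta\omega(0)=-2/3$. From now on $W$, $Q$ and $\phi=\mathcal R\xi$ are given by \eqref{lift} with $\xi=(\N'\omega,0)$. The divergence and traction conditions give
\begin{equation}\label{W0}
W_3|_\pt=0,\qquad W(0)=0,\qquad DW(0)=S,\qquad Q(0)=\tfrac43 .
\end{equation}
Put $W_\ell=\ell W(\cdot/\ell)$, $Q_\ell=Q(\cdot/\ell)$ and $\phi_\ell=\ell^{-1}\phi(\cdot/\ell)$. Define
\begin{equation}\label{data}
\Lambda=\ep^{-3},\quad \ell(\theta)=\Lambda e^{\theta/\ep},\quad U=\int_0^M\phi_{\ell(\theta)}\,d\theta,\quad u_0=a+U\in\Sd .
\end{equation}
We extend $\phi$ by \eqref{refl} to a divergence free Lipschitz field on $\re^3$, rapidly decreasing together with its gradient.

For the Littlewood--Paley projections $\dot\Delta_j$ we have
\[
2^{j/2}\|\dot\Delta_j\phi_\ell\|_2\le C\min(2^j\ell,2^{-j}\ell^{-1})^{1/2}.
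\]
Since $d\theta=\ep\,d\ell/\ell$, the sequence $2^{j/2}\|\dot\Delta_jU\|_2$ is bounded by $C\ep$ and has sum at most $CM$. Hence
\begin{equation}\label{size}
\|u_0\|_{\dB^{1/2}_{2,\sigma}}\le C\delta+CM^{1/\sigma}\ep^{1-1/\sigma}.
\end{equation}
This is the only place where $\sigma>1$ is used.

\subsection{An approximate solution}
Let $B=W-x_3\chi(x)e_3$, with $\chi$ as in Section \ref{S5}, and $B_\ell=\ell B(\cdot/\ell)$. Then $B=W$ on the boundary and $DB(0)=-I/3$. Let $O(\theta)$ be the flow defined by
\[
\pt_\theta O=B_{\ell(\theta)}\circ O,\qquad O|_{\theta=0}=x .
\]
It is a diffeomorphism of $\overline{\re^3_+}$ fixing the origin. We abbreviate $\ell=\ell(\theta)$. The norm $\|DB_\ell\|_{\bA}$ does not depend on $\ell$, so Gronwall's lemma gives
\begin{equation}\label{O}
\begin{gathered}
\|(DO)^{\pm1}-I\|_{\bA}+\|\pt_\theta DO\|_{\bA}\le K,\qquad \|O-x\|_\infty\le K\ep\ell,\\
\|D^2O\|_\infty\le K/\Lambda,\qquad DO|_{x=0}=e^{-\theta/3}I .
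\end{gathered}
\end{equation}
Set
\[
\Phi^a=O+\psi,\qquad v^a=W_\ell\circ O+w^*,\qquad Q^a=Q_\ell\circ O+q^* .
\]
Then $\pt_\theta\Phi^a=v^a$ on the boundary. Let $\cG(\Phi)f=Dw$, where $(w,q)$ solves \eqref{SS} with $F=\mathcal J(J_\Phi f)$ and $g=0$. Thus $\cG(\Phi)f$ is the velocity gradient produced by the force $f$.

\begin{lem}\label{Lapp}
There is $\rho>0$, independent of $\delta_1$, $a$ and $\ep$, such that the following holds for small $\ep$. Let $\Phi$ be a $C^1$ map with $\|D\Phi-D\Phi^a(\theta)\|_{\bA}\le\rho$ for some $\theta\in[0,M]$.
\begin{enumerate}
\item $|D\Phi|\le K$, $J_\Phi\ge c$, and \eqref{Korn} and the conclusion of Lemma \ref{Lell2} hold with constant $K$. On the set of such $\Phi$, the operator $\cG(\Phi):L^{3,1}\to\bA$ is bounded by $K$ and is $K$-Lipschitz in $D\Phi$.
\item If $\theta=M$, then $\Phi$ is not injective.
\end{enumerate}
Moreover
\begin{equation}\label{cons}
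\|Dv^a-\cG(\Phi^a)\phi_\ell\|_{\bA}=o(1).
\end{equation}
\end{lem}

\begin{prf}{Lemma \ref{Lapp}}
By \eqref{O}, $O-e^{-\theta/3}x\to0$ in $C^2$ on bounded sets. Hence
\[
\big\|D(\psi\circ O^{-1})-D\big(\psi(e^{\theta/3}\cdot)\big)\big\|_{\bA}=o(1).
\]
This is clear for $\psi\in C_c^\infty(\overline{\re^3_+})$. It follows in general from density, the uniform bounds \eqref{O}, and the compactness of $\psi([0,M])$ in $\bH$. So $\Phi^a\circ O^{-1}$ is a small perturbation of $\Psi(e^{\theta/3}\cdot)$. Proposition \ref{Pqs}(3), perturbation and relabeling now give (1).

For (2), take small disjoint balls around the two points of Proposition \ref{Pqs}(2). The map $\Psi(M)$ is a diffeomorphism on each, and the two images share an interior point. On any fixed half-ball, $\Phi-\Phi(0)$ is within $K\rho+o(1)$ of $\Psi(M)-\Psi(M,0)$ in $C^1$. For small $\rho$ the images under $\Phi$ therefore still meet.

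To prove \eqref{cons}, regard $(\Sigma_\Phi(w,q),\dv_\Phi w)$ as a smooth function $\mathcal T$ of the triple $(D\Phi,Dw,q)$. Put
\[
\mathsf o=(DO,D(W_\ell\circ O),Q_\ell\circ O),\qquad \mathsf i=(D\psi,Dw^*,q^*).
\]
By \eqref{W0} and \eqref{O}, $|\N\mathsf o|\le K/\Lambda$, and the value of $\mathsf o$ at the origin is $\mathsf o_0=(e^{-\theta/3}I,e^{-\theta/3}S,\frac43)$. The function
\[
\mathsf r=\mathcal T(\mathsf o+\mathsf i)-\mathcal T(\mathsf o)-\mathcal T(\mathsf o_0+\mathsf i)+\mathcal T(\mathsf o_0)
\]
vanishes at infinity and satisfies
\[
|\N\mathsf r|\le K\Lambda^{-1}|\mathsf i|+K\min(1,|x|/\Lambda)|\N\mathsf i| .
\]
Since $\mathsf i$ ranges over a compact subset of $H^3$, the right side is $o(1)$ in $L^2\cap L^6$. So $\|\mathsf r\|_{\bA}=o(1)$.

The triples $\mathsf o_0+\mathsf i$ and $\mathsf o_0$ solve the homogeneous problem \eqref{SS}. The triple $\mathsf o$ solves it with $F=\mathcal J(J_O\,\phi_\ell\circ O)$ and $g=0$. Thus $(v^a,Q^a)$ solves \eqref{SS} for $\Phi^a$ with these last data plus $\mathsf r$. Finally, \eqref{O} gives
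\[
\|\phi_\ell\circ O-\phi_\ell\|_{3,1}\le K\ep,\qquad
\|(J_O-J_{\Phi^a})\phi_\ell\|_{3,1}\le K\|D\psi\|_{3,1}\|\phi_\ell\|_\infty\le K/\Lambda .
\]
Now \eqref{cons} follows from (1) and \eqref{J}.
\end{prf}

\subsection{A priori estimates}
Let $T_1=\ell(0)^2$ and $T_2=\ell(M)^2$. Assume, for a contradiction, that the datum \eqref{data} has a regular solution on $[0,2T_2)$. Put $\theta(t)=0$ for $t\le T_1$, and
\[
\theta(t)=\frac\ep2\log\frac t{T_1},\qquad\text{so that}\quad \ell(\theta(t))=\sqrt t,\qquad T_1\le t\le T_2 .
\]
From now on $\Phi^a$ and $v^a$ are evaluated at $\theta(t)$. Define
\[
\Xi=\Pi(X-\Phi^a),\qquad \Phi=\Phi^a+\Xi .
\]
Then $\Phi|_\pt=X|_\pt$, and $D\Xi$ is continuous in time with values in $\bA$.

\begin{lem}\label{Lini}
For $T_1/4\le t\le T_1$ we have $\|D\Xi(t)\|_{\bA}\le\delta_1+o(1)$. Also $\|X(T_1)-x\|_\infty\le K\sqrt{T_1}$.
\end{lem}

\begin{prf}{Lemma \ref{Lini}}
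Take $p=5/2$. The function $\gamma(T)=[V_L(\phi)]_T$ is bounded and tends to $0$ as $T\to0$. By scaling and dominated convergence,
\[
[V_L(U)]_{T_1}\le C\int_0^M\gamma(e^{-2\theta/\ep})\,d\theta=o(1).
\]
So Proposition \ref{Pfix} applies to $u_0$ on $(0,T_1)$. By \eqref{lip}, its solution is within $o(1)$ of the solution with datum $a$.

By \eqref{emb} and \eqref{LNS}, the regular solution belongs to the class of Theorem \ref{T1} for $p=4$. The uniqueness argument in that theorem identifies it with the solution just found. For $t\le T_1$ we have $\Xi=\Pi(X-x)-\Pi\psi(0)$. Since $T_1\to\infty$, the first claim follows from Lemma \ref{Lseed}. The second follows from the bound for the velocity in $L^2\bB\subset L^2L^\infty$.
\end{prf}

Assume $\delta_1<\rho/2$. Let $T^*\in(T_1,T_2]$ be the largest time such that $\|D\Xi\|_{\bA}\le\rho$ on $[T_1/4,T^*]$. On this interval, Lemmas \ref{Ldeg} and \ref{Lapp} show that $\Phi(t)$ is a diffeomorphism onto $\overline{\Omega_t}=X(t,\overline{\re^3_+})$.

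A dot denotes the material derivative, so that $\dot u=(\pt_tu)\circ X^{-1}$. Put $v=\bu\circ\Phi$ and $f=\dot u\circ\Phi$. For almost every $t$, we have $f\in L^2\cap L^6$ and $(Dv,\bp\circ\Phi)\in L^6$, and $(v,\bp\circ\Phi)$ solves \eqref{SS} with $F=-\mathcal J(J_\Phi f)$ and $g=0$. Lemma \ref{Lapp}(1) and \eqref{J} therefore give
\begin{equation}\label{green}
Dv=-\cG(\Phi)f,
\end{equation}
and the following inequalities on $\Omega_t$:
\begin{equation}\label{geo}
\|(D\bu,\bp)\|_6\le K\|\dot u\|_2,\qquad \|w\|_6+\|Dw\|_2\le K\|e(w)\|_2\quad(w\in H^1(\Omega_t)).
\end{equation}
These two inequalities are invariant under dilations.

The part of $U$ that has not yet been dissipated at time $t$ is represented by
\[
U_t=\int_{\theta(t)}^M\phi_{\ell(\theta)}\,d\theta=\ep\int_{\sqrt t}^{\sqrt{T_2}}\phi_\ell\,\frac{d\ell}\ell,\qquad T_1\le t\le T_2 .
\]
For small $\ep$ we have $\|a\|_2\le\ep^{-1/2}=\ep T_1^{1/4}$. Hence
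\begin{equation}\label{Ut}
\begin{gathered}
\|U_t\|_\infty\le K\ep t^{-1/2},\qquad |DU_t(y)|\le K\ep(\sqrt t+|y|)^{-2},\\
\|u_0-U_t\|_{L^2(\re^3_+)}\le K\ep t^{1/4}.
\end{gathered}
\end{equation}

\begin{lem}\label{Len}
For $T_1\le t\le T^*$ and small $\ep$,
\[
t^{-1/4}\|\bu(t)-U_t\|_2+t^{1/4}\|D\bu(t)\|_2+t^{3/4}\|\dot u(t)\|_2+\int_{t/2}^t\|\dot u\|_{3,1}\,ds\le K\ep .
\]
\end{lem}

\begin{prf}{Lemma \ref{Len}}
We combine a splitting of the data in the manner of Calder\'on \cite{Ca} with estimates for material derivatives in the manner of Hoff \cite{Ho}. By scaling we may take $t=1$. Write $G=D\bu$. Then
\[
\dot G=D\dot u-G^2,\qquad \dv\dot u=\tr G^2 .
\]
The identities below are obtained in the Lagrangian coordinates, with test functions cut off at a large radius. The cut-off errors vanish in the limit, because the pressure and its time derivative lie in $L^2+L^6$, the test functions lie in $H^1$, and the gradient of the cut-off is bounded in $L^3\cap L^\infty$.

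{\it Step 1.} The field $w=\bu-U_1$ is divergence free. Testing the momentum equation with it gives, for $0<s\le1$,
\[
\frac12\frac d{ds}\|w\|_2^2+2\int_{\Omega_s}e(\bu):e(w)=-\int_{\Omega_s}\big(DU_1(w+U_1)\big)\cdot w .
\]
By \eqref{Ut} and Gronwall's lemma,
\begin{equation}\label{E0}
\sup_{s\le1}\|w\|_2^2+\int_0^1\|e(\bu)\|_2^2\,ds\le K\ep^2 .
\end{equation}
No bound on the shape of $\Omega_s$ is used in this step.

{\it Step 2.} On $[1/4,1]$ we can use \eqref{geo}. Testing with $\dot u$ gives
\[
\frac d{ds}\|e(\bu)\|_2^2+\|\dot u\|_2^2=-\int\bT(\bu,\bp):G^2 .
\]
By H\"older's inequality and \eqref{geo},
\begin{equation}\label{cubic}
\int(|\bp|+|G|)|G|^2\le C\|(G,\bp)\|_6\|G\|_{12/5}^2\le K\|G\|_2^{3/2}\|\dot u\|_2^{3/2}.
\end{equation}
So $y=\|e(\bu)\|_2^2$ satisfies $y'+\frac12\|\dot u\|_2^2\le Ky^3$. By \eqref{E0}, $y\le K\ep^2$ at some time in $[1/4,1/3]$. For small $\ep$ it follows that
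\begin{equation}\label{E1}
\sup_{[1/3,1]}\|G\|_2^2+\int_{1/3}^1\|\dot u\|_2^2\,ds\le K\ep^2 .
\end{equation}

{\it Step 3.} Differentiating the weak formulation along the flow gives
\[
\int\ddot u\cdot\varphi+\int\dot{\bT}:D\varphi=\int\bT:\big((D\varphi)G\big),
\]
where $\dot{\bT}=2e(\dot u)-G^2-(G^2)^\top-\dot{\bp}I$. Take $\varphi=\dot u$ and use
\[
\int\dot{\bp}\tr G^2=\frac d{ds}\int\bp\tr G^2-2\int\bp\tr\big(G(D\dot u-G^2)\big).
\]
For $\mathcal H=\ep^2+\frac12\|\dot u\|_2^2-\int\bp\tr G^2$ we obtain
\[
\mathcal H'+2\|e(\dot u)\|_2^2\le C\int(|\bp|+|G|)|G|\big(|D\dot u|+|G|^2\big).
\]
By \eqref{cubic} and \eqref{E1}, $\mathcal H\simeq\ep^2+\|\dot u\|_2^2$ on $[1/3,1]$. Also
\[
\big\|(|\bp|+|G|)|G|\big\|_2^2\le K\|\dot u\|_2^2\|G\|_2\|G\|_6\le K\ep\|\dot u\|_2^3 .
\]
With Korn's inequality in \eqref{geo}, this gives $\mathcal H'+c\|D\dot u\|_2^2\le K\mathcal H^{3/2}$. By \eqref{E1}, $\mathcal H\le K\ep^2$ at some time in $[1/3,1/2]$. Hence
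\[
\sup_{[1/2,1]}\|\dot u\|_2^2+\int_{1/2}^1\|D\dot u\|_2^2\,ds\le K\ep^2 .
\]
The bound in $L^{3,1}$ follows from \eqref{emb} and \eqref{geo}.
\end{prf}

\subsection{Conclusion}

\begin{prf}{Theorem \ref{T2}}
We draw three consequences from Lemma \ref{Len} on $[T_1,T^*]$. First, this interval is covered by at most $1+CM/\ep$ intervals $[t/2,t]$ with $t\in[T_1,T^*]$. So
\begin{equation}\label{BV}
\int_{T_1}^{T^*}\|f\|_{3,1}\,dt\le K .
\end{equation}

Second, \eqref{emb} and \eqref{geo} give $\|v\|_\infty+\|Dv\|_{3,1}\le K\ep t^{-1/2}$. We also have $\theta'=\ep/(2t)$ and $\|\pt_\theta\Phi^a\|_\infty\le K\sqrt t$, and $\Pi$ is bounded on $L^\infty$. Hence $\|\pt_t\Phi\|_\infty\le K\ep t^{-1/2}$. By the chain rule, $f=\pt_tv+r$ with $r=(D_\Phi v)(v-\pt_t\Phi)$, and
\begin{equation}\label{conv}
\int_{T_1}^{T^*}\|r\|_{3,1}\,dt\le K\ep^2\log(T_2/T_1)\le K\ep .
\end{equation}

Third, $\|\Phi-x\|_\infty\le K\sqrt t$ by Lemma \ref{Lini} and the bound on $\pt_t\Phi$. So \eqref{Ut} gives
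\[
|U_t\circ\Phi-U_t|\le K\ep\sqrt t\,(\sqrt t+|x|)^{-2}.
\]
Lemma \ref{Len}, \eqref{Ut}, \eqref{geo} and \eqref{emb} give $\|\bu-U_t\|_{3,1}\le K\ep$. Therefore
\begin{equation}\label{drv}
\|v(t)-U_t\|_{3,1}\le K\ep .
\end{equation}

On the boundary, $\pt_t(X-\Phi^a)=v-\theta'v^a$. Thus
\[
\|D\Xi(t)\|_{\bA}\le\|D\Xi(T_1)\|_{\bA}+C\Big\|\int_{T_1}^t(Dv-\theta'Dv^a)\,ds\Big\|_{\bA}.
\]
Since $\pt_tU_t=-\theta'\phi_{\sqrt t}$, \eqref{green} and \eqref{cons} yield
\[
Dv-\theta'Dv^a=-\cG(\Phi^a)\pt_t(v-U_t)-\cG(\Phi^a)r-\big(\cG(\Phi)-\cG(\Phi^a)\big)f+\theta'o(1)
\]
in $\bA$. We integrate the first term by parts. By Lemma \ref{Lapp}(1) and \eqref{O}, the operators $\cG(\Phi^a)$ have total variation at most $K$. So this term contributes at most $K\ep$, by \eqref{drv}. The second term is controlled by \eqref{conv}, and $\int\theta'\,dt\le M$. With Lemma \ref{Lini} we arrive at
\[
\|D\Xi(t)\|_{\bA}\le\delta_1+o(1)+K\int_{T_1}^t\|f\|_{3,1}\|D\Xi\|_{\bA}\,ds .
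\]
By \eqref{BV} and Gronwall's lemma, $\|D\Xi\|_{\bA}\le K(\delta_1+o(1))$ on $[T_1,T^*]$.

Now fix $\delta_1$ with $K\delta_1\le\rho/4$, and then take $\ep$ small. We get $\|D\Xi\|_{\bA}\le\rho/2$, so $T^*=T_2$. The map $\Phi(T_2)$ is injective by Lemma \ref{Ldeg}, and it is not injective by Lemma \ref{Lapp}(2). This contradiction shows that there is no regular solution on $[0,2T_2)$.

By \eqref{size}, $\|u_0\|_{\dB^{1/2}_{2,\sigma}}\le C\delta$ for small $\ep$, with $C$ independent of $\delta$. Rescaling $u_0$ turns $2T_2$ into any prescribed $T$ and preserves this bound, up to an absolute constant. As $\delta$ is arbitrarily small, the theorem follows.
\end{prf}

\noindent{\bf Remark.}
Formulas \eqref{lift} and \eqref{disp} hold in every dimension. Take $\xi=(0,\xi_n)$ with $\widehat\xi\in C_c^\infty(\re^{n-1}\setminus\{0\})$ and $\N'\xi_n(0)\ne0$. Let $u_0=U$ be formed from $\mathcal R\xi$ as in \eqref{data}, with a small fixed $M$. Then $\|u_0\|_{\bD}\le CM$, and $u_0\to0$ in $\dB^{-1+n/p}_{p,\sigma}$ as $\ep\to0$ if $\sigma>1$. By \eqref{lip} and \eqref{disp}, $\N'X_n(t,0)$ tends to $M\N'\xi_n(0)+O(M^2)$ as $t\to\infty$. Hence, for all $n\ge2$, the slope of the free surface is discontinuous at $u_0=0$ in these topologies.

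\section{Appendix}\label{S7}

We use the method of rational conformal maps and conserved principal parts for planar Stokes flow; see Richardson \cite{Ri} and Howison--Richardson \cite{HR}. The family below is chosen so that it overlaps itself before any cusp forms.

\begin{prf}{Lemma \ref{Lplane}}
{\it The maps.} For $0\le\tau\le4/7$ let
\[
d=5+4\tau-2\tau^2,\qquad b_2=\frac{8\tau}d,\qquad b_1=-(4-\tau)b_2,
\]
and
\[
Z(\zeta)=\zeta+\frac{b_1}{\zeta+i}+\frac{ib_2}{(\zeta+i)^2}.
\]
With $\mu=-i\zeta$,
\[
(1+\mu)^3Z'=\mu^3+3\mu^2+(3+b_1)\mu+(1+b_1+2b_2).
\]
On our interval,
\[
1+b_1+2b_2=\frac{5-12\tau+6\tau^2}d>0,\qquad 3(3+b_1)-(1+b_1+2b_2)=\frac{40-48\tau}d>0 .
\]
By the Routh--Hurwitz criterion, all roots of the cubic have $\operatorname{Re}\mu<0$. So $|Z'|\ge c>0$ for $\operatorname{Im}\zeta\ge0$.

At $\tau=4/7$ we have $b_1=-768/325$ and $b_2=224/325$. For real $x$,
\[
\operatorname{Re}Z(x)=x\Big(1+\frac{b_1}{1+x^2}+\frac{2b_2}{(1+x^2)^2}\Big).
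\]
The bracket equals $-29/2275$ at $x^2=1/6$ and tends to $1$ at infinity. By continuity, $\operatorname{Re}Z$ vanishes at some $\zeta_0$ with positive real and imaginary parts. Since $Z(-\bar\zeta)=-\overline{Z(\zeta)}$, we get $Z(-\bar\zeta_0)=Z(\zeta_0)$.

{\it The parameter $m$.} Let $Z^*(\zeta)=\overline{Z(\bar\zeta)}$. The only pole of $Z^*Z'$ in the closed upper half-plane is $\zeta=i$. There
\[
Z'(i)=1+\frac{b_1+b_2}4=\frac{5-2\tau}d,\qquad -iZ''(i)=\frac{b_1}4+\frac{3b_2}8=-\tau Z'(i).
\]
Hence the principal part of $Z^*Z'$ at $i$ is
\[
-m\Big(\frac i{(\zeta-i)^2}+\frac4{\zeta-i}\Big),\qquad m=\frac{8\tau(5-2\tau)}{d^2}.
\]
We have $dm/d\tau=8(25-40\tau+30\tau^2-8\tau^3)/d^3>0$. So $m\in[0,m_*]$ can serve as a smooth parameter, with $m_*$ corresponding to $\tau=4/7$. The principal part is linear in $m$, so $(m\pt_m-1)(Z^*Z')$ has no pole in $\operatorname{Im}\zeta\ge0$.

{\it The flow.} Define the holomorphic functions
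\[
\mathfrak f=\tfrac12m\pt_mZ-\tfrac14Z,\qquad \mathfrak h=\frac{\mathfrak f'}{Z'},\qquad \mathfrak g=-\frac{(m\pt_m-1)(Z^*Z')}{2Z'} .
\]
Identify the $(x_1,x_3)$-plane with $\mathbb C$. Let $\Phi_m=(\operatorname{Re}Z,x_2,\operatorname{Im}Z)$ and
\[
v_m=\tfrac12Z+\mathfrak f-Z\bar{\mathfrak h}-\bar{\mathfrak g},\qquad Q_m=1-4\operatorname{Re}\mathfrak h,
\]
the second component of $v_m$ being zero. In the local variable $z=Z(\zeta)$ we have $\mathfrak h=\mathfrak f_z$. Hence $\dv v_m=1$ and $\Delta v_m=-4\overline{\mathfrak f_{zz}}=\N Q_m$, which are the interior equations.

For real $\zeta$,
\[
Z'\big(\bar{\mathfrak f}+\bar Z\mathfrak h+\mathfrak g\big)=\tfrac12(m\pt_m-1)(Z^*Z')+\mathfrak gZ'=0 .
\]
So $\mathfrak f+Z\bar{\mathfrak h}+\bar{\mathfrak g}$ vanishes on the boundary, and there $v_m=\frac12Z+2\mathfrak f=m\pt_mZ$. If $\mathsf t$ is the unit tangent, the traction for the normal $i\mathsf t$ is
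\[
2i\big((\mathfrak h+\bar{\mathfrak h})\mathsf t+(z\overline{\mathfrak h_z}+\overline{\mathfrak g_z})\bar{\mathsf t}\,\big)=2i\,\pt_{\mathsf t}\big(\mathfrak f+z\bar{\mathfrak h}+\bar{\mathfrak g}\big)=0 .
\]
This proves (2) and (3).

Finally, $Z-\zeta$, $\mathfrak f+\zeta/4$, $\mathfrak g-\zeta/2$ and $\mathfrak h+1/4$ are rational functions that depend smoothly on $m$, vanish for $m=0$, and have no pole in $\operatorname{Im}\zeta\ge0$. The first three are $O(|\zeta|^{-1})$ at infinity, and the last is $O(|\zeta|^{-2})$. This gives (1).
\end{prf}

\begin{thebibliography}{99}

\bibitem{ADN} Agmon, S., Douglis, A., Nirenberg, L., {\it Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II}, Comm. Pure Appl. Math. {\bf 17} (1964), 35--92.

\bibitem{An} Angenent, S., {\it Nonlinear analytic semiflows}, Proc. Roy. Soc. Edinburgh Sect. A {\bf 115} (1990), 91--107.

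\bibitem{Be81} Beale, J.T., {\it The initial value problem for the Navier--Stokes equations with a free surface}, Comm. Pure Appl. Math. {\bf 34} (1981), 359--392.

\bibitem{Be84} Beale, J.T., {\it Large-time regularity of viscous surface waves}, Arch. Rational Mech. Anal. {\bf 84} (1984), 307--352.

\bibitem{Ca} Calder\'on, C.P., {\it Existence of weak solutions for the Navier--Stokes equations with initial data in $L^p$}, Trans. Amer. Math. Soc. {\bf 318} (1990), 179--200.

\bibitem{Cn} Cannone, M., {\it Ondelettes, paraproduits et Navier--Stokes}, Diderot, Paris, 1995.

\bibitem{CCFGG} Castro, A., C\'ordoba, D., Fefferman, C., Gancedo, F., G\'omez-Serrano, J., {\it Splash singularities for the free boundary Navier--Stokes equations}, Ann. PDE {\bf 5} (2019); arXiv:1504.02775.

\bibitem{CS} Coutand, D., Shkoller, S., {\it On the splash singularity for the free-surface of a Navier--Stokes fluid}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 36} (2019); arXiv:1505.01929.

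\bibitem{DHMT} Danchin, R., Hieber, M., Mucha, P.B., Tolksdorf, P., {\it Free boundary problems via Da Prato--Grisvard theory}, Mem. Amer. Math. Soc. (2025); arXiv:2011.07918.

\bibitem{DM} Danchin, R., Mucha, P.B., {\it A critical functional framework for the inhomogeneous Navier--Stokes equations in the half-space}, J. Funct. Anal. {\bf 256} (2009), 881--927.

\bibitem{FK} Fujita, H., Kato, T., {\it On the Navier--Stokes initial value problem I}, Arch. Rational Mech. Anal. {\bf 16} (1964), 269--315.

\bibitem{Ga} Galdi, G.P., {\it An Introduction to the Mathematical Theory of the Navier--Stokes Equations}, 2nd ed., Springer, 2011.

\bibitem{GM} Giaquinta, M., Modica, G., {\it Nonlinear systems of the type of the stationary Navier--Stokes system}, J. Reine Angew. Math. {\bf 330} (1982), 173--214.

\bibitem{GG} Giga, Y., Gu, Z., {\it On existence of a collapsed bubble with surface tension in viscous incompressible fluid}, arXiv:2606.31266.

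\bibitem{Ho} Hoff, D., {\it Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data}, J. Differential Equations {\bf 120} (1995), 215--254.

\bibitem{HR} Howison, S.D., Richardson, S., {\it Cusp development in free boundaries, and two-dimensional slow viscous flows}, European J. Appl. Math. {\bf 6} (1995), 441--454.

\bibitem{Ka} Kato, T., {\it Strong $L^p$-solutions of the Navier--Stokes equation in $\re^m$, with applications to weak solutions}, Math. Z. {\bf 187} (1984), 471--480.

\bibitem{KT} Koch, H., Tataru, D., {\it Well-posedness for the Navier--Stokes equations}, Adv. Math. {\bf 157} (2001), 22--35.

\bibitem{OS} Ogawa, T., Shimizu, S., {\it Maximal $L^1$-regularity and free boundary problems for the incompressible Navier--Stokes equations in critical spaces}, J. Math. Soc. Japan {\bf 76} (2024), 593--672; arXiv:2211.06952.

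\bibitem{OS2} Ogawa, T., Shimizu, S., {\it Free boundary problems of the incompressible Navier--Stokes equations with non-flat initial surface in the critical Besov space}, Math. Ann. (2024).

\bibitem{Ri} Richardson, S., {\it Two-dimensional slow viscous flows with time-dependent free boundaries driven by surface tension}, European J. Appl. Math. {\bf 3} (1992), 193--207.

\bibitem{SW} Shibata, Y., Watanabe, K., {\it Maximal $L_1$-regularity of the Navier--Stokes equations with free boundary conditions via a generalized semigroup theory}, J. Differential Equations (2025); arXiv:2311.04444.

\bibitem{So} Solonnikov, V.A., {\it Solvability of a problem on the motion of a viscous incompressible fluid bounded by a free surface}, Math. USSR-Izv. {\bf 11} (1977), 1323--1358.

\end{thebibliography}

\end{document}
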